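\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title{The interpolation pairs of bounded depth Frege systems:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pudl\'ak proved that the interpolation pair of the depth~$k-1$ sequent calculus is polynomially equivalent to the pair $(A_k,B_k)$ of games of depth~$k$ that Player~I, respectively Player~II, wins by a positional strategy. His proof passes through an auxiliary deep inference system. We give a short proof that stays in the sequent calculus. To get a refutation from a game, we use a single induction on crossing sequences. To get a game from a refutation, we let a referee evaluate formulas in the first round and spend the other rounds running the Karchmer--Wigderson protocol on the transcript. The proof also gives the monotone version of the theorem, and it shows that the players need to make choices only in the first round.
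\end{abstract}

\section{Introduction}

Suppose that a proof system refutes $\Phi\wedge\Psi$, where $\Phi$ and $\Psi$ are CNFs with no variable in common. At most one of them is satisfiable, and one would like to tell from the refutation which. This task is formalized by the \emph{interpolation pair} of the system~\cite{P03}, a close relative of Razborov's \emph{canonical pair}~\cite{Raz}. To describe the pair by a class of games, one has to solve two problems:
\begin{enumerate}
\item Turn a game into a refutation of some $\Phi\wedge\Psi$, so that a winning strategy of either player yields an assignment satisfying that player's CNF.
\item Turn a refutation of $\Phi\wedge\Psi$ into a game, so that an assignment satisfying either CNF yields a winning strategy of the corresponding player.
\end{enumerate}
Beckmann, Pudl\'ak and Thapen~\cite{BPT} solved them for the depth~1 sequent calculus. Pudl\'ak~\cite{P21} solved them for every constant depth, using games in which a head sweeps a tape $k$ times and two players take turns steering what it writes.

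The proof in~\cite{P21}, the only one we know of, is organized around the Symmetric Calculus, a deep inference system derived from one of Skelley and Thapen~\cite{ST}. It requires a stratified form of formulas, conversions between different stratifications, a depth preserving simulation of cuts, and simulations to and from the sequent calculus. The refutation in the first problem is then built separately for $k=1$, for even $k$ and for odd $k\geq3$. We need none of this, and we use no result of~\cite{P21}.

For the second problem, a referee walks from the empty sequent towards the initial sequents, evaluating formulas on the way. It asks the players for the values of their literals and logs all results on the tape. The players may contradict themselves, and the referee has too little memory to notice. Still, the walk ends with a falsified initial clause or with a formula that has been logged as both true and false. In the latter case each further sweep finds such a formula of smaller depth. After $k-1$ sweeps it is a literal, and its owner has been caught lying.

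For the first problem, we describe a play by its crossing sequences instead of the successive contents of its squares. Then no variables for strategies are needed, and the two directions of the head and the two ends of the tape are all covered by the same induction step.

Most ingredients have a history. From~\cite{P21} we keep the use of variables for reachable positions, the hybrid argument that justifies them, and the plan of moving an alternating formula along the tape, which is related to the game induction of~\cite{ST}. We also keep the idea that a player follows a satisfying assignment, and the challenge move of Section~\ref{s-strong}. Crossing sequences and their cut-and-paste property are classical~\cite{Hen}. The descent to a literal is the protocol of Karchmer and Wigderson~\cite{KW}, and our logs satisfy the closure conditions of Hintikka sets. Walking backwards through a proof while questioning a possible liar is familiar from Pudl\'ak and Buss~\cite{PB}; see also Kraj\'{\i}\v{c}ek~\cite{Kra} for such walks in interpolation and Thapen~\cite{Tha} for a recent use. Related multi-round principles appear in~\cite{KNT}. Our contribution is to combine these tools so that the auxiliary calculus disappears, mainly by observing that one sweep of the log can play the role of one Karchmer--Wigderson message.

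Sections~\ref{s-basic} and~\ref{s-games} contain the definitions and the statement of the theorem. The two reductions are in Sections~\ref{s-pg} and~\ref{s-gp}, which are independent of each other. Section~\ref{s-strong} gives two strengthenings, and we close with open problems.

\section{Basic notions}\label{s-basic}

\subsection{The sequent calculus of bounded depth}

Formulas are built from literals by $\wedge$ and $\vee$, each taking two or more arguments, and $\neg F$ stands for the De Morgan dual of $F$. The \emph{components} of a disjunction are its arguments, except that an argument which is itself a disjunction is replaced by its own components; likewise for conjunctions. A literal has \emph{depth}~0. The depth of any other formula exceeds by one the largest depth of its components.

Like~\cite{P21}, we work with Tait's form of the sequent calculus (see~\cite{Buss}). A \emph{sequent} is a finite set of formulas, read as their disjunction, and a \emph{clause} is a sequent of literals. A \emph{refutation} of a CNF is a list of sequents ending with the empty one. Each of them is a clause of the CNF, or an axiom $p,\neg p$ with $p$ a variable, or follows from earlier sequents by weakening, the $\vee$-rule, the $\wedge$-rule or cut:
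\[
\frac{\Gamma}{\Gamma,\Delta}\qquad
\frac{\Gamma,F_j}{\Gamma,F_1\vee\dots\vee F_s}\qquad
\frac{\Gamma,F_1\quad\cdots\quad\Gamma,F_s}{\Gamma,F_1\wedge\dots\wedge F_s}\qquad
\frac{\Gamma,F\qquad\Gamma,\neg F}{\Gamma}.
\]
In the \emph{depth~$d$ sequent calculus} all formulas have depth at most $d$. Nothing changes if the connectives are required to be binary, since a long inference is then a series of binary ones of the same depth.

We use weakening tacitly. For $F=F_1\vee\dots\vee F_s$ we need two routine derivations. They have polynomial size and involve, apart from $\Gamma$, only subformulas of $F$ and $\neg F$.
\begin{itemize}
\item[(D1)] The sequent $\Gamma,F$ follows from $\Gamma,F_1,\dots,F_s$ by the $\vee$-rule.
\item[(D2)] The sequent $\neg F,F_1,\dots,F_s$ follows by the $\wedge$-rule from the sequents $\neg F_j,F_j$. These are axioms or are obtained recursively by (D2) and (D1).
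\end{itemize}

\subsection{Disjoint NP pairs}

A pair $(A,B)$ of disjoint sets is \emph{polynomially reducible} to $(C,D)$ if some polynomial time function maps $A$ into $C$ and $B$ into $D$. Pairs that are reducible to each other are \emph{polynomially equivalent}.

Consider the triples $(\Phi,\Psi,\pi)$ in which $\Phi$ and $\Psi$ are CNFs with disjoint variables and $\pi$ is a refutation of $\Phi\wedge\Psi$ in a given system. The \emph{interpolation pair} of the system consists of the set of such triples with $\Phi$ satisfiable and the set of those with $\Psi$ satisfiable.

\section{Games}\label{s-games}

\subsection{Games and positional strategies}

\begin{definition}[\cite{P21}]
A \emph{game of depth $k$} consists of a number $n\geq2$ written in unary, a finite alphabet $\Sigma$ with a symbol $\Lambda$, a set $W\subseteq\Sigma$, and the tables of two functions
\[
\overrightarrow{T},\overleftarrow{T}:\{0,1\}\times\Sigma\times\Sigma\to\Sigma.
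\]
\end{definition}

The game is played on a tape with squares $1,\dots,n$, all of which initially hold $\Lambda$. A head starts on square~1 and makes $k$ \emph{rounds} of $n-1$ moves each, going alternately from 1 to $n$ and from $n$ to~1. The players take turns, and Player~I begins. In a move, the head leaves a square holding some $b$ and enters a neighbouring square holding some $c$. The player on move chooses a bit $h$, and $c$ is overwritten by $\overrightarrow{T}(h,b,c)$ or $\overleftarrow{T}(h,b,c)$, according to the direction. Player~I wins if the last symbol written is in $W$; otherwise Player~II wins.

A strategy is \emph{positional} if the bit it chooses depends only on the round, the square, $b$ and~$c$.\footnote{In~\cite{P21} the symbols $b,c$ are listed in their order on the tape, and a strategy names the new symbol instead of a bit producing it. Both differences are notational.}

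\subsection{The main theorem}

Let $A_k$ be the set of games of depth $k$ in which Player~I has a positional winning strategy, and let $B_k$ be the corresponding set for Player~II. These sets are disjoint. They are in NP, as we shall see in passing in Section~\ref{s-formula}.

\begin{theorem}[Pudl\'ak~\cite{P21}]\label{t-main}
Fix $k\geq1$. Then $(A_k,B_k)$ and the interpolation pair of the depth~$k-1$ sequent calculus are polynomially equivalent.
\end{theorem}

The two reductions are Lemmas~\ref{l-pg} and~\ref{l-gp}. By \cite[Proposition~1.4]{BPT}, the interpolation pair for depth $d+1$ is polynomially equivalent to the canonical pair for depth $d$, for all $d\geq0$. So the theorem also identifies the latter with $(A_{d+2},B_{d+2})$.

\section{Proofs from games}\label{s-pg}

\begin{lemma}\label{l-pg}
Fix $k\geq1$. From a game $G$ of depth $k$ one can compute in polynomial time CNFs $\Phi,\Psi$ with disjoint variables and a depth~$k-1$ refutation of $\Phi\wedge\Psi$, such that $\Phi$ is satisfiable if $G\in A_k$ and $\Psi$ is satisfiable if $G\in B_k$.
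\end{lemma}

\subsection{Traces and views}

A play has $N=k(n-1)$ moves, and the route of the head is the same in all plays. For $0\leq j\leq n$, \emph{border}~$j$ lies between squares $j$ and $j+1$. The outer borders $0$ and $n$ are never crossed. Every other border is crossed once in each round.

The \emph{record} of a move is the pair $(b,h)$, where $h$ is the chosen bit and $b$ is the symbol on the square that the head leaves. We say that the record \emph{carries} $b$. A \emph{trace} at an inner border is any sequence of at most $k$ pairs from $\Sigma\times\{0,1\}$, thought of as the records of the first few moves across that border. At an outer border there is only the empty trace. Traces at different borders count as different objects.

The first crossing of a border enters a fresh square. Each later crossing enters the square left at the previous crossing, which has not changed in the meantime. Accordingly, we say that the $r$th record of a trace $(b_1,h_1)(b_2,h_2)\dots$ \emph{writes} the symbol
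\[
\overrightarrow{T}(h_r,b_r,b_{r-1})\ \text{ if $r$ is odd},\qquad
\overleftarrow{T}(h_r,b_r,b_{r-1})\ \text{ if $r$ is even},
\]
where $b_0=\Lambda$. In the same way, a trace alone determines whether its moves obey a given positional strategy.

Assign records to the first $t$ moves and sort them into traces by borders. By induction on $t$, the assignment comes from a partial play if and only if
\begin{itemize}
\item[$(*)$] the record of move~1 carries $\Lambda$, and the record of each later move carries the symbol written by the record of the preceding move.
\end{itemize}

Let $0\leq t\leq N$, and let the head be on square $i$ after $t$ moves. A \emph{view at time~$t$} is a pair $\{u,v\}$ of traces at the two borders of square~$i$ such that
\begin{itemize}
\item $u$ and $v$ have the lengths that the traces at these borders have after $t$ moves, and
\item condition $(*)$ holds for the records of the moves that leave square~$i$.
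\end{itemize}
The second condition makes sense because the preceding move, if any, enters square~$i$ and so is recorded in $u$ or $v$. The \emph{symbol} of the view is the one written by the record of move~$t$, or $\Lambda$ if $t=0$.

Given a positional strategy $\sigma$ of either player, call a trace \emph{$\sigma$-possible} if it is an initial segment of a trace of some complete play obeying $\sigma$.

\begin{lemma}\label{l-glue}
If both traces of a view at time $t$ are $\sigma$-possible, then both are produced by a single partial play of $t$ moves obeying $\sigma$.
\end{lemma}

\begin{proof}
Let the view be at square $i$, and let the plays $P$ and $Q$ witness that its left and right trace are $\sigma$-possible. For each of the first $t$ moves, take the record from $P$ if the move crosses a border to the left of square $i$, and from $Q$ otherwise. Every resulting trace is an initial segment of a trace of $P$ or $Q$. So its records obey $\sigma$ and write the same symbols as they did there. It remains to check $(*)$. A move that leaves a square other than $i$ is taken from the same play as the preceding move, if there is one, so $(*)$ holds for it. For moves that leave square $i$, it holds by the definition of a view.
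\end{proof}

\subsection{The two CNFs}\label{s-formula}

We take variables $x_w$ and $y_w$ for every nonempty trace $w$. Literals indexed by an empty trace are to be omitted from the clauses below.

For a view $\{u,v\}$ at time $t<N$ with symbol $a$, we always let $v$ be the trace at the border crossed by move $t+1$. For $h\in\{0,1\}$, let $v_h$ be $v$ extended by the record $(a,h)$. The clauses of $\Phi$ are, for each view $\{u,v\}$ at each time $t$,
\begin{align}
&\neg x_u,\neg x_v,x_{v_0},x_{v_1} &&\text{if $t<N$ and move $t+1$ belongs to Player I;}\label{c1}\\
&\neg x_u,\neg x_v,x_{v_h}\quad(h=0,1) &&\text{if $t<N$ and move $t+1$ belongs to Player II;}\label{c2}\\
&\neg x_u,\neg x_v &&\text{if $t=N$ and the symbol of the view is not in $W$.}\label{c3}
\end{align}
The CNF $\Psi$ is defined in the same way with the variables $y_w$, with the players exchanged, and with $W$ replaced by its complement.

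Let $\sigma$ be a positional winning strategy of Player~I, and make $x_w$ true exactly when $w$ is $\sigma$-possible. If both traces of a view are $\sigma$-possible, Lemma~\ref{l-glue} gives a partial play obeying $\sigma$ that produces them, and the symbol of the view is then under the head. In case~(\ref{c1}) this play can be continued with the bit chosen by $\sigma$, and in case~(\ref{c2}) with either bit. Case~(\ref{c3}) cannot occur, since $\sigma$ wins. Hence $\Phi$ is satisfied. The argument for Player~II and $\Psi$ is the same.

\begin{remark}
By Lemma~\ref{l-glue}, the $\sigma$-possible traces can be listed in polynomial time. Start with the empty traces and go through the views in order of time. Whenever $u$ and $v$ are listed, add those $v_h$ that obey $\sigma$. The views at time $N$ then tell whether $\sigma$ wins. Thus $A_k$ and $B_k$ are in NP.
\end{remark}

\subsection{The refutation}

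For a nonempty trace $w$ define, by downward induction on its length $|w|$,
\[
\Gamma_w=\{\neg x_w,\neg y_w\}\cup\{\neg E_{wm}\ :\ m\text{ is a record and }wm\text{ is a trace}\},
\qquad E_w=\bigvee\Gamma_w .
\]
For an empty trace $w$, let $\Gamma_w=\emptyset$. If $|w|=k$, then $E_w$ is $\neg x_w\vee\neg y_w$. In general $E_w$ has depth $k-|w|+1$. We use the formula $E_w$ only when $|w|\geq2$, so all depths will be at most $k-1$.

Informally, the two sides of a border take turns extending its trace, and a side loses when it cannot keep the trace possible for both strategies. Then $\Gamma_w$ says that if $w$ is possible for both, the side which has the head wins.

\begin{example}
For $k=1$, each $\Gamma_w$ is a clause and we obtain a Resolution refutation. For $k=2$ and $|w|=1$, the sequent $\Gamma_w$ consists of $\neg x_w$, $\neg y_w$ and the conjunctions $x_{wm}\wedge y_{wm}$.
\end{example}

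\begin{proof}[Proof of Lemma~\ref{l-pg}]
We derive the sequent $\Gamma_u,\Gamma_v$ for every view $\{u,v\}$, in order of decreasing time. Both traces of the view at time~0 are empty, so the last sequent derived is empty.

At time $N$, the sequent is a weakening of clause~(\ref{c3}) or of its counterpart in $\Psi$. Now let $\{u,v\}$ be a view at time $t<N$. The first three steps are made for both $w=v_0$ and $w=v_1$.
\begin{enumerate}
\item \emph{Derive $\Gamma_v,\Gamma_w$.} If $v$ is nonempty, then $\neg E_w\in\Gamma_v$, and we use (D2). If $v$ is empty, then move $t+1$ enters a square for the first time. So $w$ and the empty trace at the next border form a view at time $t+1$, and we already have $\Gamma_w$.

\item \emph{Derive $\Gamma_u,E_{wm}$ for every trace of the form $wm$.} If there is such a trace, then $|w|<k$, so the head will come back across the border of $w$. At that later time $\{u,wm\}$ is a view, because the only new move leaving the square is move $t+1$, whose record carries the right symbol. So we already have $\Gamma_u,\Gamma_{wm}$, and we apply (D1).

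\item \emph{Derive $\Gamma_u,\Gamma_v,\neg x_w,\neg y_w$.} Cut the formulas $\neg E_{wm}$ out of the sequent of step~1, using the sequents of step~2.

\item \emph{Derive $\Gamma_u,\Gamma_v$.} By symmetry, assume that move $t+1$ belongs to Player~I. Then $\Psi$ has the clauses $\neg y_u,\neg y_v,y_{v_h}$ for $h=0,1$. Cutting them with the sequents of step~3 gives $\Gamma_u,\Gamma_v,\neg x_{v_h}$ for $h=0,1$. Two cuts with clause~(\ref{c1}) finish the derivation. The other literals of the clauses used are already in $\Gamma_u,\Gamma_v$.
\end{enumerate}
There are at most $(N+1)(2|\Sigma|)^{2k}$ views, and each $E_w$ has $O((2|\Sigma|)^k)$ occurrences of literals. As $k$ is fixed, the construction takes polynomial time.
\end{proof}

\section{Games from proofs}\label{s-gp}

\begin{lemma}\label{l-gp}
Fix $k\geq1$. From CNFs $\Phi,\Psi$ with disjoint variables and a depth~$k-1$ refutation $\pi$ of $\Phi\wedge\Psi$ one can compute in polynomial time a game $G$ of depth $k$, such that $G\in A_k$ if $\Phi$ is satisfiable and $G\in B_k$ if $\Psi$ is satisfiable.
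\end{lemma}

Player~I \emph{owns} the clauses of $\Phi$ and the literals whose variables occur in $\Phi$. Player~II owns the remaining clauses and literals. We describe the game as a procedure run by a referee, and then put it on the tape.

The referee writes a list of formulas, the \emph{log}. The log will always be \emph{closed}: with a conjunction it contains all of its arguments, and with a disjunction at least one. The same then holds with components in place of arguments. A \emph{charge} is either
\begin{itemize}
\item a formula $F$ such that both $F$ and $\neg F$ are in the log, or
\item a clause of $\Phi\wedge\Psi$ such that the negations of all its literals are in the log.
\end{itemize}

\subsection{The first round: finding a charge}

The referee \emph{tests} a formula $F$ as follows.
\begin{itemize}
\item If $F$ is a literal, its owner is asked whether it is true. It passes if the answer is yes.
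\item If $F$ is a conjunction, its arguments are tested in turn until one fails. It passes if none fails.
\item If $F$ is a disjunction, its arguments are tested in turn until one passes. It fails if none passes.
\end{itemize}
At the end of the test the referee logs $F$ if it has passed, and $\neg F$ if it has failed. This keeps the log closed, whatever the players answer.

The referee walks through $\pi$ from the empty sequent. It maintains the invariant that \emph{the log contains the negation of every formula of the current sequent $S$}. There are four cases.
\begin{enumerate}
\item $S$ is a clause of $\Phi\wedge\Psi$. The referee stops with the charge $S$.
\item $S$ is an axiom $p,\neg p$. The referee stops with the charge $p$.
\item $S$ is obtained by weakening. The referee goes to the premise.
\item $S$ is obtained by another rule. Its premises have the form $\Gamma,H_j$ with $\Gamma\subseteq S$. The referee tests the formulas $H_j$ in turn, and as soon as one fails, it goes to the corresponding premise. Suppose that all pass.
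\begin{itemize}
\item If the rule is a cut on $F$, then $F$ and $\neg F$ have both been logged. The referee stops with the charge $F$.
\item Otherwise the rule introduces some $F\in S$. The referee logs $F$, which keeps the log closed. By the invariant $\neg F$ is in the log too, and the referee stops with the charge $F$.
\end{itemize}
\end{enumerate}

This procedure never reads the log, and it needs no stack, because the syntax tree shows where to continue after a test. Its state consists of the current line of $\pi$, an occurrence of a subformula in $\pi$, and a flag saying whether the test of that occurrence is starting, has passed or has failed. So there are polynomially many states. Divide the procedure into steps that ask at most one question and log at most one formula. No line is visited twice, so the number of steps has a bound $L$ polynomial in the size of $\pi$.

\subsection{The other rounds: reducing the charge}

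Suppose that the charge is a formula $F$ other than a literal, and let $D$ be the disjunction among $F$ and $\neg F$. Since the log is closed, it contains a component of $D$. For any such component $H$, the formula $\neg H$ is a component of the conjunction $\neg D$, so it is in the log too. Thus $H$ is a charge of smaller depth than $F$.

In each of the remaining $k-1$ rounds the referee reads the whole log. Whenever it reads a component of the current $D$, that component becomes the charge. A charge that is a literal or a clause of $\Phi\wedge\Psi$ is kept unchanged. Any other charge is replaced during the round, so the depth drops. Since $\pi$ has depth at most $k-1$, the final charge is a literal or a clause of $\Phi\wedge\Psi$. \emph{Its owner loses.}

\begin{example}
Let the charge be $p\vee(q\wedge r)$, and suppose that $p$ is not in the log. Then $q\wedge r$ is, and one reading finds it. The next reading looks for a component of $\neg q\vee\neg r$ and finds, say, $\neg r$. The owner of $r$ has declared it both true and false, and loses.
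\end{example}

\subsection{The game and the winning strategies}

\begin{proof}[Proof of Lemma~\ref{l-gp}]
Let $\mathcal F$ consist of the subformulas of formulas of $\pi$ and their negations. A symbol of $G$ is a pair $(q,e)$, where $e$ is a member of $\mathcal F$ or a blank, and $q$ is either
\begin{itemize}
\item a \emph{working state}, that is, a state of the first round procedure together with the name of the player on move, or
\item a potential charge, that is, a member of $\mathcal F$ or a clause of $\Phi\wedge\Psi$.
\end{itemize}
The symbol $\Lambda$ consists of the initial working state and a blank. Both transition functions map $h,(q,e),(q',e')$ to the following symbol.
\begin{itemize}
\item If $q$ is a working state, the referee makes its next step, with $h$ as the answer if there is a question. If the question is for the player who is not on move, it waits for one move instead. The new symbol consists of the resulting working state or charge, and the formula logged in this move, or a blank if there is none.
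\item If $q$ is a potential charge, the new symbol is $(q^*,e')$, where $q^*$ is what $q$ becomes when the referee reads $e'$.
\end{itemize}
Let $n=2L+2$. The first round procedure stops within $2L$ moves, so the log is written on squares $2,\dots,n-1$. Every later round enters all these squares and preserves the log. Let $W$ consist of the symbols $(q,e)$ in which $q$ is a literal or a clause owned by Player~II. Then $G$ is the game described above, and its tables are computable in polynomial time.

Suppose that an assignment $\alpha$ satisfies $\Phi$. Let Player~I answer every question according to $\alpha$ and choose $h=0$ in all other moves. The bit depends only on the symbol under the head, so this strategy is positional. A literal enters the log only through its owner's answer, so every logged literal of Player~I is true under $\alpha$. Hence the final charge is neither a literal of Player~I nor a clause of $\Phi$, and Player~I wins. The argument for $\Psi$ and Player~II is the same.
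\end{proof}

This completes the proof of Theorem~\ref{t-main}.

\section{Two stronger results}\label{s-strong}

In the game just constructed, the bits chosen after the first round have no effect. Composing the two reductions therefore gives a normal form. For $k=2$ it was obtained in~\cite{P21} from the point-line game of~\cite{BPT}.

\begin{corollary}\label{c-normal}
For every $k\geq1$, the pair $(A_k,B_k)$ is polynomially equivalent to its restriction to games in which the players' choices matter only in the first round.
\end{corollary}

We also recover the monotone form of the theorem. A \emph{game schema} $S(\bar z)$ is a game in which $W$ is replaced by a labelling of the symbols by $0$, $1$ and variables from $\bar z$. An assignment $\bar a$ to $\bar z$ turns it into a game $S(\bar a)$, whose set $W$ consists of the symbols with a label of value~1.

\begin{theorem}[Pudl\'ak~\cite{P21}]
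Fix $k\geq1$. Let the common variables $\bar z$ of the CNFs $\Phi(\bar x,\bar z)$ and $\Psi(\bar y,\bar z)$ occur only positively in $\Phi$ and only negatively in $\Psi$. From a depth~$k-1$ refutation of $\Phi\wedge\Psi$ one can compute in polynomial time a schema $S(\bar z)$ of depth $k$ such that, for all $\bar a$, we have $S(\bar a)\in A_k$ if $\Phi(\bar x,\bar a)$ is satisfiable and $S(\bar a)\in B_k$ if $\Psi(\bar y,\bar a)$ is satisfiable.
\end{theorem}

\begin{proof}
Use the construction of Section~\ref{s-gp}, in which Player~I now owns the literals on $\bar z$, with one extra question. Whenever a positive literal $z_j$ is logged, Player~II is asked whether to challenge it. A challenge leads to a new symbol, labelled $z_j$, which is copied until the end of the play. The other symbols are labelled 1 if they are in $W$, and 0 if not.

Suppose that $\Phi(\bar x,\bar a)$ is satisfiable, and let Player~I answer according to $\bar a$ and a satisfying assignment. Then $z_j$ is logged only if $a_j=1$, so Player~I wins after a challenge. Without a challenge, Player~I wins as before.

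Suppose that $\Psi(\bar y,\bar a)$ is satisfiable. Let Player~II answer according to a satisfying assignment and challenge $z_j$ exactly when $a_j=0$. A challenge wins. If there is none, then all logged literals of Player~II and all logged positive literals $z_j$ are true. As $\bar z$ occurs only negatively in $\Psi$, the final charge is neither a literal of Player~II nor a clause of $\Psi$. Both strategies are positional.
\end{proof}

\section{Open problems}

Pudl\'ak~\cite{P21} asks for a similar description of the interpolation pair of unbounded depth Frege systems. The construction of Section~\ref{s-gp} stays polynomial when $k$ is part of the input. The one of Section~\ref{s-pg} does not, because there are too many traces.

\begin{problem}
Find a natural restriction on games of unbounded depth that the games of Section~\ref{s-gp} satisfy and that allows a polynomial time reduction back to Frege refutations.
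\end{problem}

He also asks for lower bounds on game schemas of depth~2. For applications to proofs it would suffice to treat the schemas constructed in Section~\ref{s-strong}.

\begin{problem}
For some $k\geq2$, prove a superpolynomial lower bound for an explicit partial monotone function on depth~$k$ schemas in which all rounds after the first only read the tape, with no choices by the players.
\end{problem}

\end{document}
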